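\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short proof of the L-space criterion for Berge-Gabai satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(K)$ be the satellite of a non-trivial knot $K$ by a Berge-Gabai pattern $P$. Hom, Lidman, and Vafaee determined when $P(K)$ is an L-space knot. We give a short proof of their theorem, which includes the cabling criterion of Hedden and Hom. Band moves show that the equality $\tau=g$ passes from $P(K)$ to $P$ and $K$. The theorem then follows from one comparison of ranks and a count of crossings.
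\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer group $\widehat{HF}(Y)$ of Ozsv\'ath and Szab\'o \cite{OS04a} has rank at least $|H_1(Y;\Z)|$ for every rational homology sphere $Y$. Manifolds attaining this bound, such as $S^3$ and the lens spaces, are called \emph{L-spaces}. A knot in $S^3$ on which some positive surgery is an L-space is an \emph{L-space knot}. Hedden \cite{Hed09} and Hom \cite{Hom11} found which cables are L-space knots, and Hom, Lidman, and Vafaee \cite{HLV} extended their answer to the following patterns.

\begin{defn}
Let $P$ be a knot in $V=S^1\times D^2$ that is neither the core nor contained in a ball. We call $P$ a \emph{Berge-Gabai knot} if some non-trivial Dehn surgery on $P$ turns $V$ into a solid torus.
\end{defn}

By work of Gabai \cite{Gab89, Gab90}, such a knot is the closure in $V$ of a $w$-strand braid
\begin{equation}\label{eqn:braid}
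(\sigma_b\sigma_{b-1}\cdots\sigma_1)(\sigma_{w-1}\sigma_{w-2}\cdots\sigma_1)^t,
\qquad w\ge 2,\quad 0\le b\le w-2,\quad t\neq 0.
\end{equation}
The integers $w$, $b$, and $t$ are its \emph{winding number}, \emph{bridge width}, and \emph{twist number}. Write $P(K)$ for the untwisted satellite with pattern $P$ and companion $K$, and $g$ for the Seifert genus. Our purpose is to give a simpler proof of the main theorem of \cite{HLV}.

\begin{thm}[{\cite[Theorem 1.3]{HLV}}]\label{thm:main}
Suppose that $K\subset S^3$ is a non-trivial knot and that $P$ is a Berge-Gabai knot with parameters $w,b,t$. Then $P(K)$ is an L-space knot exactly when $K$ is an L-space knot and
\[
\frac{b+tw}{w^2}\ge 2g(K)-1.
\]
\end{thm}

The case $b=0$ is the cabling theorem. The difficulty lies in the necessity of the two conditions, which is proved in \cite{HLV} in three parts. Cables are referred to \cite{Hed09, Hom11}. Negative braids are excluded using fiberedness, Murasugi sums, and quasipositivity. Positive braids are handled in four cases, mainly by divisibility and parity. Chen and Hanselman \cite[Theorem 6.5]{CH} later proved the criterion for all 1-bridge braids, using bordered Floer homology and a pairing theorem for immersed Heegaard diagrams. Gluing theorems for L-spaces give further necessary conditions and sufficient conditions for general patterns \cite{Hom16, HRW}. The proof below uses none of these results or techniques. It does use the solid torus surgery, so it does not reach the other 1-bridge braids covered by \cite{CH}.

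Here is the plan. The solid torus surgery on $P$ has an integral slope $p$, and $p$-surgery on $P(K)$ equals $p/w^2$-surgery on $K$. This gives sufficiency, just as in \cite{HLV} (see also \cite{Mot16}). For necessity we compute the rank of $\widehat{HF}$ of this manifold from both descriptions, as do \cite{Hom11, HLV}. The difference is that we extract an inequality: if $2g(P(K))-1$ exceeds $p$, then it is at least $w^2(2g(K)-1)$. The braid \eqref{eqn:braid} has too few positive crossings for this to happen. Hence $2g(P(K))-1\le p$, and the theorem follows.

The inequality becomes available once we know that $\tau(K)=g(K)$, where $\tau$ is the concordance invariant of \cite{OS03}. This is supplied by the next lemma. In it, and throughout, $\tau(P)$ and $g(P)$ refer to the knot in $S^3$ obtained by taking the companion to be the unknot.

\begin{lemma}\label{lem:tau}
Let the knot $P\subset V$ be the closure of a braid on $w$ strands, and let $K\subset S^3$ be any knot. If $\tau(P(K))=g(P(K))$, then
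\[
\tau(P)=g(P),\qquad \tau(K)=g(K),\qquad g(P(K))=g(P)+wg(K).
\]
\end{lemma}

The idea of first proving $\tau(K)=g(K)$ comes from Hom's treatment of cables \cite{Hom11}, the closest precedent for our argument; there the equality is quoted from Van Cott \cite{VC}. A related observation about fiber surfaces appears in \cite[Section 3]{Hom16}. Band moves were used to bound $\tau$ of satellites by Van Cott \cite{VC} and Roberts \cite{Rob}, and much finer results for braided patterns are due to Hedden and Raoux \cite{HR} and Eldridge \cite{Eld}. We need only a crude bound, which we prove directly.

\section{The main result}

The first three subsections collect standard material. None of the Floer-theoretic results that we quote concerns satellites.

\subsection{Berge-Gabai knots}

Let $P$ be a Berge-Gabai knot with parameters $w,b,t$, and let $\widehat V$ be its exterior in $V$. Put $m=\{*\}\times\partial D^2$ and $\ell=S^1\times\{*\}$ in $\partial V$, and let $\mu$ be a meridian of $P$. Then $H_1(\widehat V;\Z)$ is free on $\mu$ and $\ell$, and $m=w\mu$ in this group. Let $\lambda$ be the longitude of $P$ homologous to $w\ell$. For every companion $K$, the curve $\ell$ bounds in the exterior of $K$, so $\lambda$ is the Seifert longitude of $P(K)$. We write $(P;p)$ for the filling of $\widehat V$ along $p\mu+\lambda$.

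\begin{thm}[{Gabai \cite[Lemma 3.2]{Gab90}}]\label{thm:gabai}
There is an integer $p\in\{b+tw,\ b+tw+1\}$ such that $(P;p)$ is a solid torus.
\end{thm}

Gabai's lemma treats $b\ge 1$. He takes $0<t<w$, measures slopes from the longitude $\lambda+tw\mu$, and orients $\mu$ oppositely. The restriction on $t$ is harmless, since a meridional twist of $V$ adds $w$ to $t$ and $w^2$ to $p$. If $b=0$, then $P$ lies on a torus parallel to $\partial V$, which gives it the framing $tw$. Surgery with slope $p=tw+1$ cuts $V$ along this torus and reglues by a Dehn twist, and so returns a solid torus.

From now on we fix $p$ as in Theorem~\ref{thm:gabai}.

\subsection{Surgery on $P(K)$}

The following computation goes back to Gordon \cite{Gor}.

\begin{lemma}\label{lem:surgery}
The integers $p$ and $w$ are coprime, and $S^3_p(P(K))\cong S^3_{p/w^2}(K)$ for every knot $K$, including the unknot.
\end{lemma}

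\begin{proof}
The first homology of the solid torus $(P;p)$ is $(\Z\mu\oplus\Z\ell)/(p\mu+w\ell)$. It is torsion-free, so $\gcd(p,w)=1$. Thus $pm+w^2\ell$ is primitive in $H_1(\partial V;\Z)$. In $(P;p)$ it is homologous to $w(p\mu+w\ell)=0$, so it is the meridian of $(P;p)$. Finally, $S^3_p(P(K))$ is the union of $(P;p)$ and the exterior of $K$, with $m$ and $\ell$ glued to the meridian and longitude of $K$.
\end{proof}

\subsection{Input from Heegaard Floer theory}

Coefficients are taken in a fixed field, and $\overline K$ denotes the mirror of $K$. The invariant $\tau$ is a homomorphism from the smooth concordance group to $\Z$ with $\tau(\overline K)=-\tau(K)$ and $|\tau(K)|\le g_4(K)\le g(K)$ \cite{OS03}. Consequently, if two knots are joined by a smooth, connected, oriented cobordism of genus $k$ in $S^3\times[0,1]$, then their $\tau$ invariants differ by at most $k$. By \cite[Theorem 1.2 and Corollary 1.6]{OS05} and genus detection \cite{OS04b},
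\begin{equation}\label{eqn:tg}
\tau(K)=g(K)\quad\text{for every L-space knot }K.
\end{equation}

We also need one case of the rank formula for rational surgeries.

\begin{thm}[{Ozsv\'ath-Szab\'o \cite[Proposition 9.6]{OS11}}]\label{thm:rank}
Suppose that $\tau(K)=g(K)>0$. There is an integer $s_K\ge0$ such that, for all coprime $a\ne0$ and $n>0$,
\begin{equation}\label{eqn:rank}
\rank\widehat{HF}(S^3_{a/n}(K))=a+2\max\bigl(0,\ n(2g(K)-1)-a\bigr)+ns_K.
\end{equation}
\end{thm}

In \cite{OS11} the formula has an invariant $\nu(K)$ in place of $g(K)$, and it holds whenever $\nu(K)>0$ and $\nu(K)\ge\nu(\overline K)$. Since $\tau\le\nu\le g$ for all knots, our hypothesis gives $\nu(K)=g(K)\ge\nu(\overline K)$. The integer $s_K$ is $\sum_i(\rank H_*(\widehat A_i)-1)$, which is non-negative because each of these ranks is odd.

For $K$ as in Theorem~\ref{thm:rank} and $a>0$, we read off from \eqref{eqn:rank} that
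\begin{equation}\label{eqn:lspace}
S^3_{a/n}(K)\text{ is an L-space}\iff s_K=0\ \text{ and }\ a/n\ge 2g(K)-1.
\end{equation}
In particular, such a $K$ is an L-space knot if and only if $s_K=0$.

\subsection{Proof of Theorem~\ref{thm:main}}

We start with Lemma~\ref{lem:tau}. Its proof uses Schubert's inequality \cite{Sch} (see also \cite[Proposition 2.10]{BZ}): a satellite whose pattern has winding number $w\ge0$ satisfies $g(P(K))\ge g(P)+wg(K)$.

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
Let $\Sigma_1,\dots,\Sigma_w$ be parallel copies of a minimal genus Seifert surface for $K$, and put $K_i=\partial\Sigma_i$. If $P$ is the closure of $\beta$, then $P(K)$ is obtained from the link $L=K_1\cup\dots\cup K_w$ by replacing $w$ short parallel segments, one on each $K_i$, with $\beta$.

Draw the closure of $\beta$ in a small ball missing the surfaces, on the $K_1$ side of these segments. Position it so that its $w$ closing arcs run alongside the segments in the opposite direction. Perform a band move along a flat band from the segment of $K_1$ to the closing arc next to it. This makes the segment of $K_2$ adjacent to the next closing arc, so we may repeat. After $w$ such oriented band moves, $\beta$ has been spliced into $L$, and we have $P(K)$.

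The first move alone produces the link $(P\#K_1)\cup K_2\cup\dots\cup K_w$, and $\Sigma_2,\dots,\Sigma_w$ are disjoint from $P\#K_1$. We therefore get a cobordism from $P\#K$ to $P(K)$ as follows. Start with $P\#K_1$, introduce $K_2,\dots,K_w$ as the boundaries of $\Sigma_2,\dots,\Sigma_w$, and then perform the other $w-1$ band moves. The cobordism is connected, because each of its components meets the knot $P(K)$. Its Euler characteristic is $(w-1)(1-2g(K))-(w-1)$, so its genus is $(w-1)g(K)$. Together with Schubert's inequality, this gives
\begin{align*}
g(P)+wg(K)\le g(P(K))&=\tau(P(K))\\
&\le\tau(P)+\tau(K)+(w-1)g(K)\le g(P)+wg(K).
\end{align*}
Equality must hold at every step, and the three conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $h=2g(K)-1\ge1$ and $N=2g(P(K))-1$.

$(\Leftarrow)$ Here $K$ is an L-space knot and $p\ge b+tw\ge w^2h>0$. By \eqref{eqn:tg} and \eqref{eqn:lspace}, $S^3_{p/w^2}(K)$ is an L-space. By Lemma~\ref{lem:surgery}, it is a positive surgery on $P(K)$.

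$(\Rightarrow)$ Let $P(K)$ be an L-space knot. By \eqref{eqn:tg} and Lemma~\ref{lem:tau}, each of $P(K)$, $K$, and $P$ satisfies $\tau=g$, and
\begin{equation}\label{eqn:N}
N=2g(P)-1+w(h+1).
\end{equation}
Theorem~\ref{thm:rank} thus applies to both $P(K)$ and $K$, with $s_{P(K)}=0$. Equating the ranks for the two surgeries in Lemma~\ref{lem:surgery} yields
\begin{equation}\label{eqn:key}
\max(p,N)=\max(p,w^2h)+\tfrac12w^2s_K.
\end{equation}

We claim that $N\le p$. Suppose instead that $N>p$. Then \eqref{eqn:key} gives $N\ge w^2h$, which we now contradict.

If $t>0$, Seifert's algorithm applied to \eqref{eqn:braid} gives a surface for $P$ with $w$ disks and $b+t(w-1)$ bands. Hence $2g(P)-1\le b+t(w-1)-w$, and \eqref{eqn:N} gives
\[
N\le b+t(w-1)+wh.
\]
Since $N>p\ge b+tw$, this forces $t\le wh-1$. But then
\[
N\le (w-2)+(wh-1)(w-1)+wh=w^2h-1.
\]

If $t<0$, then $p\le b+tw+1<0$. By Lemma~\ref{lem:surgery} for the unknot, $S^3_p(P)$ is a lens space or $S^3$, so $\overline P$ is an L-space knot. Thus $\tau(P)=-g(P)$ by \eqref{eqn:tg}. As also $\tau(P)=g(P)$, we have $g(P)=0$, and \eqref{eqn:N} gives
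\[
N=wh+w-1<2wh\le w^2h.
\]
This proves the claim.

The left side of \eqref{eqn:key} therefore equals $p$, which forces $s_K=0$ and $p\ge w^2h$. The first condition says that $K$ is an L-space knot. In the second, equality is impossible because $p$ is coprime to $w\ge2$. Hence $b+tw\ge p-1\ge w^2h$.
\end{proof}

\begin{thebibliography}{HRW24}

\bibitem[BZ03]{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, Berlin, 2003.

\bibitem[CH23]{CH} W. Chen and J. Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

\bibitem[Eld26]{Eld} A. Eldridge, \emph{The Ozsv\'ath-Szab\'o tau-invariant of braided satellites}, arXiv:2606.10351.

\bibitem[Gab89]{Gab89} D. Gabai, \emph{Surgery on knots in solid tori}, Topology \textbf{28} (1989), 1--6.

\bibitem[Gab90]{Gab90} D. Gabai, \emph{1-bridge braids in solid tori}, Topology Appl. \textbf{37} (1990), 221--235.

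\bibitem[Gor83]{Gor} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem[HRW24]{HRW} J. Hanselman, J. Rasmussen, and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024), 391--498.

\bibitem[Hed09]{Hed09} M. Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009), 2248--2274.

\bibitem[HR23]{HR} M. Hedden and K. Raoux, \emph{A 4-dimensional rational genus bound}, arXiv:2308.16853.

\bibitem[Hom11]{Hom11} J. Hom, \emph{A note on cabling and L-space surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 219--223.

\bibitem[Hom16]{Hom16} J. Hom, \emph{Satellite knots and L-space surgeries}, Bull. Lond. Math. Soc. \textbf{48} (2016), 771--778.

\bibitem[HLV14]{HLV} J. Hom, T. Lidman, and F. Vafaee, \emph{Berge-Gabai knots and L-space satellite operations}, Algebr. Geom. Topol. \textbf{14} (2014), 3745--3763.

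\bibitem[Mot16]{Mot16} K. Motegi, \emph{L-space surgery and twisting operation}, Algebr. Geom. Topol. \textbf{16} (2016), 1727--1772.

\bibitem[OS03]{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[OS04a]{OS04a} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem[OS04b]{OS04b} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[OS11]{OS11} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[Rob09]{Rob} L. P. Roberts, \emph{Extending Van Cott's bounds for the $\tau$-invariant of satellite knots}, arXiv:0912.4297.

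\bibitem[Sch53]{Sch} H. Schubert, \emph{Knoten und Vollringe}, Acta Math. \textbf{90} (1953), 131--286.

\bibitem[VC10]{VC} C. A. Van Cott, \emph{Ozsv\'ath-Szab\'o and Rasmussen invariants of cable knots}, Algebr. Geom. Topol. \textbf{10} (2010), 825--836.

\end{thebibliography}
\end{document}
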